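\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\sf Proof.}}{\hfill $\boxtimes$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\ov}{\overline}

\title{Distributed Knowledge in Communication Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The article studies the knowledge of observers who tap several channels of a communication network at once. Its main result is a sound and complete logical system for each finite connected network. The system has three axioms and one inference rule beyond Modus Ponens and Necessitation. That rule can be dropped exactly when the network has no three pairwise disjoint channels. On all other networks no finite set of axiom schemes can replace it, and the logic is undecidable. The rule is also unnecessary when no admitted observer separates two channels of another. The completeness theorem of Naumov and Tao for single-channel observers is a special case of this last result.
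\end{abstract}

\section{Introduction}

An eavesdropper can learn from several channels what none of them reveals alone. Suppose that agent $u$ receives a bit over channel $m$ and splits it into three random bits whose sum modulo 2 is the original one. She sends these shares to agent $v$ over channels $c_1$, $c_2$, and $c_3$. Agent $v$ adds them up and forwards the sum over channel $m'$. Let $\Box_A\phi$ mean that the values of the channels in set $A$ suffice to conclude $\phi$. On any run $r$ in which the original bit is 1,
$$
r\Vdash\neg\Box_{\{c_1,c_2\}}(m'=1)\qquad\mbox{and}\qquad r\Vdash\Box_{\{c_1,c_2,c_3\}}(m'=1).
$$
These two statements depend on the protocol. By contrast, the formula
$$
\Box_{\{m\}}\Box_{\{m'\}}\phi\to\Box_{\{c_1,c_2,c_3\}}\phi
$$
holds under every protocol over this network, because the three middle channels separate $m$ from $m'$. Our goal is to axiomatize all formulas of the second kind.

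This problem was posed by Kane and Naumov~\cite[Section 7.2]{kn}. They axiomatized single-channel knowledge on linear networks, proposed modality $\Box_A$ for general networks, and listed two sound axioms for it. Naumov and Tao~\cite{nt} proved that S5 with a Gateway axiom is complete for single-channel knowledge on any finite connected network. They left $\Box_A$ for future work, and we know of no later solution. We prove the following.

\begin{enumerate}
\item For every finite connected network, the logic of all modalities $\Box_A$, where $A\neq\varnothing$, is axiomatized by Truth, Distributivity, and Gateway axioms with the two usual inference rules and a {\em Naming} rule (Theorem~\ref{main}).
\item The system without Naming rule is complete if and only if the network has no three pairwise disjoint channels (Corollary~\ref{dichotomy}). If three such channels exist, then adding finitely many sound axiom schemes does not make it complete, and validity is undecidable (Theorems~\ref{nfa} and~\ref{undecidable}).
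\item On every network, the system without Naming rule is complete for each {\em cohesive} family of observers, that is, one in which no observer separates two channels of another (Theorem~\ref{basic}). Single channels form such a family, which gives the theorem of~\cite{nt}. So do the sets of channels that meet at an agent, and the sets of fewer than $k$ channels in a $k$-edge-connected network.
\end{enumerate}

Pacuit and Parikh~\cite{pp} studied knowledge over communication graphs in a different language, proving decidability but giving no complete axiomatization for a fixed graph. In the absence of a network, the axioms of distributed knowledge are well known~\cite{fhmv}. Baltag and van Benthem~\cite{bb} interpret the same modalities over arbitrary sets of assignments, and observe that adding independence statements leads to undecidability.

The closest technical precedents concern products of modal logics. Commutation axioms suffice for many products of two logics~\cite{gs}, whereas the product of three copies of S5 is neither finitely axiomatizable~\cite{johnson} nor decidable~\cite{maddux}. Venema~\cite{venema} axiomatized all finite powers of S5 by a rule expressing the density of rectangles. Naming rule, and the method of building a model by shrinking rectangles, are adapted from his work. The additional difficulty here is that the runs of a protocol do not form a product: channels are independent only after a separating set has been fixed. We also use the parity constraints of Tseitin~\cite{tseitin}, which replace the real-valued flows of~\cite{nt}, and the join trees of database theory~\cite{bfmy}. Our lower bound adapts the combination of Lyndon's finite geometries~\cite{lyndon} with random colourings used by Alm, Hirsch, and Maddux~\cite{ahm}. The only external result on which a proof depends is the undecidability of tiling, used in Theorem~\ref{undecidable}.

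Sections~\ref{graphs} and~\ref{semantics} fix the terminology, the language, and its meaning. Section~\ref{system} presents the logical system, and Section~\ref{examples} derives the facts about it that are needed later. Soundness is shown in Section~\ref{soundness} and completeness in Section~\ref{completeness}. Section~\ref{three} contains the negative results, and Section~\ref{conclusion} lists remaining questions.

\section{Graph Theory Preliminaries}\label{graphs}

A network is a finite connected undirected graph $(V,E)$ with $E\ne\varnothing$, possibly with loops and parallel edges. Vertices are agents and edges are channels. The set of edges incident to vertex $v$ is $Inc(v)$. Two distinct edges are {\em adjacent} if they have a common end, and {\em disjoint} otherwise.

A {\em path} is a nonempty sequence of edges in which consecutive edges are adjacent. A set of edges is {\em connected} if any two of its edges are joined by a path inside the set. The {\em components} of a set of edges are its maximal nonempty connected subsets. For $C\subseteq E$, let $\partial C$ be the set of edges outside $C$ that are adjacent to an edge of $C$, and let $\ov C=C\cup\partial C$.

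\begin{definition}
A set $G\subseteq E$ is a gateway between sets $A,B\subseteq E$ if no path from an edge of $A$ to an edge of $B$ avoids $G$.
\end{definition}

The three sets may overlap. A path can enter or leave $C$ only through $\partial C$. Hence, if $\ov C\subseteq U$, then $U\setminus C$ is a gateway between $E\setminus C$ and $U$. In particular, $\partial C$ is a gateway between $E\setminus C$ and $C$.

\section{Syntax and Semantics}\label{semantics}

We follow~\cite{nt}, except that a signature also specifies which sets of channels can label a modality.

\begin{definition}
A signature consists of a network $(V,E)$, pairwise disjoint and at most countable sets of propositions $\{P_e\}_{e\in E}$, and a family $\Obs$ of nonempty subsets of $E$, called observers. Family $\Obs$ contains all singletons and all nonempty subsets of its members.
\end{definition}

Edges $e$ and $f$ are {\em linked} if no observer that contains neither of them is a gateway between $\{e\}$ and $\{f\}$. Equal or adjacent edges are always linked.

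\begin{definition}
A signature is cohesive if any two edges that belong to one observer are linked. It is full if every nonempty subset of $E$ is an observer and every set $P_e$ is infinite.
\end{definition}

The assumptions on the sizes of the sets $P_e$ are harmless, since the validity of a formula does not depend on propositions that it does not mention.

\begin{definition}
The set $\Phi$ of formulas is given by the grammar
$$\phi::=\bot\;|\;p\;|\;\phi\to\phi\;|\;\Box_A\phi,$$
where $p\in\bigcup_e P_e$ and $A\in\Obs$. For $U\subseteq E$, the set $\Phi(U)$ consists of the formulas built by $\bot$ and $\to$ from propositions in $\bigcup_{e\in U}P_e$ and from formulas $\Box_A\psi\in\Phi$ with $A\subseteq U$.
\end{definition}

Thus $\Phi(E)=\Phi$. The other Boolean connectives and $\top$ are abbreviations, and $\Diamond_A$ stands for $\neg\Box_A\neg$.

\begin{definition}
A protocol consists of a set of values $W_e$ for each edge $e$, a local condition $L_v\subseteq\prod_{e\in Inc(v)}W_e$ for each vertex $v$, and a set $\pi(p)\subseteq W_e$ for each $p\in P_e$. A run is a tuple $r\in\prod_{e\in E}W_e$ whose restriction to $Inc(v)$ belongs to $L_v$ for each $v\in V$.
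\end{definition}

For any tuples $r$ and $r'$, notation $r=_U r'$ means that $r_e=r'_e$ for all $e\in U$.

\begin{definition}
Satisfaction at a run $r$ of a protocol is defined as follows:
\begin{enumerate}
\item $r\nVdash\bot$,
\item $r\Vdash p$ if $r_e\in\pi(p)$, where $p\in P_e$,
\item $r\Vdash\phi\to\psi$ if $r\nVdash\phi$ or $r\Vdash\psi$,
\item $r\Vdash\Box_A\phi$ if $r'\Vdash\phi$ for all runs $r'=_A r$.
\end{enumerate}
A formula is valid if all runs of all protocols over the signature satisfy it.
\end{definition}

\section{Logical System}\label{system}

The {\em basic system} has all propositional tautologies and the following axioms:
\begin{enumerate}
\item Truth: $\Box_A\phi\to\phi$,
\item Distributivity: $\Box_A(\phi\to\psi)\to(\Box_A\phi\to\Box_A\psi)$,
\item Gateway: $\Box_D(\phi\to\psi)\to(\phi\to\Box_G\psi)$, where $D,G\in\Obs$, set $G$ is a gateway between nonempty sets $A$ and $B$, $D\subseteq A$, $\phi\in\Phi(A)$, and $\psi\in\Phi(B)$.
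\end{enumerate}
Its rules are Modus Ponens and Necessitation, which infers $\Box_A\phi$ from $\phi$. When all observers are singletons, each of these axioms is an axiom of~\cite{nt}.

For a full signature, the {\em extended system} has in addition Naming rule
$$
\dfrac{\Box_A(p\to\phi)\to\neg p}{\neg\phi},
$$
where $\phi\in\Phi(A\cup\{e\})$ and proposition $p\in P_e$ does not occur in $\phi$. The rule is best read contrapositively. If $\phi$ is true, then an unused proposition $p$ can name the current value of channel $e$. Observer $A$ then knows that $p$ implies $\phi$, because the values of $A$ and $e$ together determine $\phi$.

Symbol $\vdash$ denotes provability in the system under discussion. A formula $\phi$ is {\em consistent} if $\nvdash\neg\phi$. A set of formulas is consistent if all finite conjunctions of its members are.

\section{Examples}\label{examples}

Everything in this section before Lemma~\ref{density} applies to both systems. The first lemma includes the two introspection axioms of S5.

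\begin{lemma}\label{local}
If $A\in\Obs$ and $\phi\in\Phi(A)$, then $\vdash\phi\to\Box_A\phi$.
\end{lemma}
\begin{proof}
Set $A$ is a gateway between $A$ and $A$. So $\Box_A(\phi\to\phi)\to(\phi\to\Box_A\phi)$ is an axiom, and its premise is provable by Necessitation.
\end{proof}

\begin{example}
The two axioms proposed in~\cite{kn} are provable. Namely, let $A,G\in\Obs$, let $G$ be a gateway between $A$ and $B\ne\varnothing$, and let $\phi\in\Phi(A)$ and $\psi\in\Phi(B)$. Then $\vdash\Box_A\psi\to\Box_G\psi$ and $\vdash\Box_G(\phi\vee\psi)\to\Box_G\phi\vee\Box_G\psi$.
\end{example}
\begin{proof}
The first formula follows from Gateway axiom with $\top$ in place of $\phi$. For the second, let $\eta$ be $\Box_G(\neg\phi\to\psi)\wedge\neg\Box_G\psi$. Gateway axiom for $A\cup G$ and $B$ yields $\vdash\eta\to\phi$. Hence $\vdash\Box_G\eta\to\Box_G\phi$, and $\vdash\eta\to\Box_G\phi$ by Lemma~\ref{local}.
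\end{proof}

Replacing $\psi$ by $\neg\psi$ turns Gateway axiom into its dual form, which has the same side conditions:
\begin{equation}\label{dual}
\vdash\phi\wedge\Diamond_G\psi\to\Diamond_D(\phi\wedge\psi).
\end{equation}

\begin{lemma}\label{swap}
Let $A\in\Obs$, $\phi\in\Phi(A)$, and $\psi\in\Phi$. Then $\phi\wedge\psi$ is consistent if and only if $\phi\wedge\Diamond_A\psi$ is consistent.
\end{lemma}
\begin{proof}
One direction follows from $\vdash\psi\to\Diamond_A\psi$. For the other, if $\vdash\phi\to\neg\psi$, then $\vdash\Box_A\phi\to\Box_A\neg\psi$. Thus $\vdash\phi\to\Box_A\neg\psi$ by Lemma~\ref{local}.
\end{proof}

A {\em rectangle} $\rho$ is a choice of a formula $\rho_e\in\Phi(\{e\})$ for each edge $e$. We write $\rho_U$ for $\bigwedge_{e\in U}\rho_e$. The next lemma is the only place where Naming rule is applied.

\begin{lemma}\label{density}
In the extended system, let $U\neq\varnothing$, $\eta\in\Phi(U)$, and $\zeta\in\Phi$. If $\eta\wedge\zeta$ is consistent, then there is a rectangle $\rho$, equal to $\top$ outside $U$, such that $\vdash\rho_U\to\eta$ and $\rho_U\wedge\zeta$ is consistent.
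\end{lemma}
\begin{proof}
Use induction on $|U|$. If $U=\{e\}$, take $\rho_e=\eta$. Otherwise, pick $e\in U$ and let $A=U\setminus\{e\}$. Formula $\phi=\eta\wedge\Diamond_U\zeta$ is consistent and belongs to $\Phi(U)$. Choose $p\in P_e$ not occurring in $\phi$. By Naming rule, $\Box_A(p\to\phi)\wedge p$ is consistent. This formula belongs to $\Phi(U)$ and, by Truth axiom, implies both $\eta$ and $\Diamond_U\zeta$. By Lemma~\ref{swap}, it is consistent with $\zeta$. Apply the induction hypothesis to set $A$ and formulas $\Box_A(p\to\phi)$ and $p\wedge\zeta$, and then put $\rho_e=p$.
\end{proof}

\section{Soundness}\label{soundness}

Each relation $=_A$ is an equivalence. Hence Truth and Distributivity axioms are valid, and Modus Ponens and Necessitation preserve validity. The other two principles rest on the following observation.

\begin{lemma}\label{invariance}
If $r=_U r'$, then runs $r$ and $r'$ satisfy the same formulas of $\Phi(U)$.
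\end{lemma}
\begin{proof}
This is immediate for propositions. For $\Box_A\psi$ with $A\subseteq U$, it holds because $r$ and $r'$ lie in one class of $=_A$. Boolean connectives preserve it.
\end{proof}

\begin{lemma}[Gateway]
Every instance of Gateway axiom is valid.
\end{lemma}
\begin{proof}
Let $r\Vdash\Box_D(\phi\to\psi)\wedge\phi$ and $r'=_G r$. Let $C$ be the union of the components of $E\setminus G$ that meet $B$. Then $\partial C\subseteq G$, $A\cap C=\varnothing$, and $B\subseteq C\cup G$. Let tuple $t$ agree with $r'$ on $C$ and with $r$ elsewhere. Each set $Inc(v)$ lies either in $E\setminus C$, where $t$ agrees with $r$, or in $\ov C$, where $t$ agrees with $r'$. So $t$ is a run, $t=_A r$, and $t=_B r'$. Since $D\subseteq A$, we have $t\Vdash\phi\to\psi$. Two applications of Lemma~\ref{invariance} give first $t\Vdash\phi$ and then $r'\Vdash\psi$.
\end{proof}

\begin{lemma}[Naming]
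Naming rule preserves validity.
\end{lemma}
\begin{proof}
Suppose that $r\Vdash\phi$ under some protocol. Redefine $\pi(p)$ to be $\{r_e\}$. This affects neither the runs nor the truth of $\phi$. If $r'=_A r$ and $r'\Vdash p$, then $r'=_{A\cup\{e\}}r$, and so $r'\Vdash\phi$ by Lemma~\ref{invariance}. Thus $r\Vdash\Box_A(p\to\phi)\wedge p$, and the premise of the rule is not valid.
\end{proof}

\section{Completeness}\label{completeness}

Both completeness proofs have the same plan. We grow a table of intended runs, label its rows by maximal consistent sets, and convert the result into a protocol. Section~\ref{parity} describes the conversion and Section~\ref{generated} the growth of the table. The proofs differ only in how the labels are found.

\subsection{Parity Protocol}\label{parity}

A {\em table} is a nonempty set $T\subseteq\mathbb N^E$. Its members are {\em rows}.

\begin{definition}
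Table $T$ is closed if it contains every tuple $t\in\mathbb N^E$ such that, for each pair of linked edges $e,f$, some row agrees with $t$ on $\{e,f\}$.
\end{definition}

A {\em ban} of $T$ is a quadruple $(e,x,f,y)$, where edges $e$ and $f$ are linked, $x,y\in\mathbb N$, and no row $s$ has $s_e=x$ and $s_f=y$. A tuple $t$ {\em violates} this ban if $t_e=x$ and $t_f=y$. A closed table consists exactly of the tuples that violate no ban.

Linked edges can be far apart, so a ban has to be enforced at a distance. Imagine that each edge carries a bit, that one vertex wants the sum of the bits around it to be odd, and that all others want it to be even. As each bit is counted twice, they cannot all be satisfied. They can as soon as any one vertex is excused. We excuse the vertices that see for themselves that the ban is respected.

Formally, fix a vertex $v_0$ and define protocol $\mathcal P_T$ as follows. Its valuation will be chosen later.

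\paragraph{Values.} A value of an edge consists of a natural number and one bit for each ban. The tuple of natural numbers in a run $r$ is denoted by $\underline r$.

\paragraph{Local Conditions.} Vertex $v$ is {\em excused} from ban $(e,x,f,y)$ if $e\in Inc(v)$ and the number on $e$ is not $x$, or $f\in Inc(v)$ and the number on $f$ is not $y$. For each ban from which $v$ is not excused, the following {\em parity equation} must hold: the bits for this ban on the non-loop edges of $Inc(v)$ have odd sum if $v=v_0$ and even sum otherwise.

\begin{lemma}\label{lift}
Let $T$ be closed.
\begin{enumerate}
\item The rows of $T$ are exactly the tuples $\underline r$ for runs $r$ of $\mathcal P_T$.
\item If $r$ is a run, $A\in\Obs$, $t\in T$, and $t=_A\underline r$, then $t=\underline{r'}$ for some run $r'=_A r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Bits for different bans do not interact, so we treat one ban $(e,x,f,y)$ at a time. Let $C$ be a connected set of edges, $V_C$ the set of their ends, and $u\in V_C$. For any other $v\in V_C$, flipping the bits along a shortest route from $v$ to $u$ inside $C$ changes the parity at $v$ and $u$ only. Hence, by changing bits on $C$ alone, we can {\em repair} all parity equations in $V_C\setminus\{u\}$ without affecting those outside $V_C$.

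1. If $\underline r$ violated the ban, then no vertex would be excused, and the sum of all parity equations would read $0=1$ modulo 2. Thus $\underline r\in T$. Conversely, any row of $T$ excuses some vertex $u$. Start with arbitrary bits and repair them with $C=E$.

2. Replace the numbers of $r$ by those of $t$. If $e,f\in A$, then the same vertices are excused as before, and we keep the bits. Otherwise, say $e\notin A$. Let $C$ be the component of $E\setminus A$ containing $e$. Set $\partial C$ is a nonempty subset of $A$, and so it is an observer. Since $e$ and $f$ are linked, $f\in\ov C$. It follows that $\{e,f\}\setminus A\subseteq C$, so each vertex outside $V_C$ is excused if and only if it was before. It also follows that both $e$ and $f$ have an end in $V_C$. Since $t$ does not violate the ban, some $u\in V_C$ is excused. Repair the equations in $V_C\setminus\{u\}$. No value on $A$ has changed.
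\end{proof}

For maximal consistent sets, let $X\equiv_U Y$ mean that $X\cap\Phi(U)=Y\cap\Phi(U)$. By the definition of $\Phi(U)$,
\begin{equation}\label{pieces}
X\equiv_U Y\quad\mbox{if and only if}\quad X\equiv_A Y\mbox{ for all observers }A\subseteq U.
\end{equation}

\begin{definition}
A labelling of a table assigns a maximal consistent set $X_s$ to each row $s$. It is coherent if $s=_A t$ implies $X_s\equiv_A X_t$ for each $A\in\Obs$. It is saturated if, whenever $\Diamond_A\psi\in X_s$, there is a row $t=_A s$ with $\psi\in X_t$.
\end{definition}

By~(\ref{pieces}), in a coherent labelling $s=_U t$ implies $X_s\equiv_U X_t$ for every $U\subseteq E$.

\begin{lemma}\label{truth}
If a closed table $T$ has a coherent and saturated labelling, then each label is satisfied by some run of some protocol.
\end{lemma}
\begin{proof}
In protocol $\mathcal P_T$, make $p\in P_e$ true of the values whose number is $s_e$ for some row $s$ with $p\in X_s$. By part 1 of Lemma~\ref{lift}, it suffices to show that $r\Vdash\phi$ if and only if $\phi\in X_{\underline r}$. We use induction on $\phi$. For propositions this follows from coherence, and the Boolean cases are routine.

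If $\Box_A\psi\in X_{\underline r}$ and $r'=_A r$, then $\psi\in X_{\underline{r'}}$ by coherence and Truth axiom. So $r'\Vdash\psi$. If $\Box_A\psi\notin X_{\underline r}$, then saturation gives a row $t=_A\underline r$ with $\psi\notin X_t$. Part 2 of Lemma~\ref{lift} gives a run $r'=_A r$ with $\underline{r'}=t$, and $r'\nVdash\psi$.
\end{proof}

\subsection{Generated Tables}\label{generated}

A {\em region} is a component $C$ of $E\setminus A$ for some observer $A$. As in the proof of Lemma~\ref{lift}, set $\partial C$ is an observer, and therefore
\begin{equation}\label{sides}
\mbox{any set of pairwise linked edges lies in $\ov C$ or in $E\setminus C$.}
\end{equation}

Tables grow by duplicating a region over its boundary, much as random variables are duplicated in~\cite{zy}.

\begin{definition}\label{copy}
Let $T$ be a finite table, $q\in T$, and $C$ a region. Let $n$ be the least number exceeding all numbers in $T$, and let $S=\{s\in T\;|\;s=_{\ov C}q\}$. For $s\in S$, tuple $s^*$ has value $n$ on all edges of $C$ and agrees with $s$ elsewhere. The copy step at $(q,C)$ produces the table
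$$T[q,C]=T\cup\{s^*\;|\;s\in S\}.$$
A table is generated if it is obtained by finitely many copy steps from the table whose only row is the zero tuple $\mathbf 0$.
\end{definition}

We keep the notation $S$, $n$, and $s^*$ whenever a copy step is discussed. Rows $s^*$ are {\em new}, and rows of $T$ are {\em old}. Note that, for $s,u\in S$ and $U\subseteq E$, we have $s^*=_U u^*$ if and only if $s=_U u$.

\begin{lemma}\label{closed}
Generated tables, and unions of increasing sequences of generated tables, are closed.
\end{lemma}
\begin{proof}
Table $\{\mathbf 0\}$ is closed because each edge is linked to itself. Let $T$ be closed, and let $t$ agree with some row of $T[q,C]$ on each linked pair. On any linked pair where $t$ does not take value $n$, it agrees with an old row, since a row $s^*$ can there be replaced by $s$. So if $n$ does not occur in $t$, then $t\in T$.

Suppose that $t_e=n$. Only new rows contain $n$. Hence $e\in C$, and $t_f=q^*_f$ for every edge $f$ adjacent to $e$. Since $C$ is connected, repeating this argument gives $t=_{\ov C}q^*$. Let $s$ agree with $q$ on $C$ and with $t$ elsewhere. On a linked pair inside $\ov C$, tuple $s$ agrees with $q$. On a linked pair inside $E\setminus C$, it agrees with $t$ and thus with an old row. By~(\ref{sides}), $s\in T$. Therefore $s\in S$ and $t=s^*$.

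The statement about unions holds because there are finitely many pairs of edges.
\end{proof}

A {\em join tree} on a set of rows is a tree with these rows as nodes such that, whenever two nodes agree on an edge of the network, all nodes between them agree with them on that edge.

\begin{lemma}\label{tree}
If $T$ is generated, $r\in T$, and $D$ is a set of pairwise adjacent edges, then the set $\{s\in T\;|\;s=_{E\setminus D}r\}$ has a join tree.
\end{lemma}
\begin{proof}
Use induction on the number of copy steps, the base case being trivial. Let $R$ be the set in question for table $T[q,C]$.

\noindent{\em Case I:} all rows of $R$ are old. The induction hypothesis applies directly.

\noindent{\em Case II:} all rows of $R$ are new. Then $r=u^*$ for some $u\in S$, and $R$ is the image of $\{s\in T\;|\;s=_{(E\setminus D)\cup\ov C}u\}$ under $s\mapsto s^*$. The latter set has a join tree by the induction hypothesis for $D\setminus\ov C$. Its image is a join tree on $R$.

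\noindent{\em Case III:} $R$ has rows of both kinds. An old row and a new row differ on every edge of $C$, so $C\subseteq D$. Since the edges of $D$ are pairwise adjacent, $D\subseteq\ov C$. All new rows agree on $\ov C$, so $R$ has exactly one new row $u^*$. Also $u\in R$, because $C\subseteq D$. Take a join tree on the old rows of $R$ and attach $u^*$ to $u$ as a leaf. The result is a join tree, since $u^*$ can agree with an old row only outside $C$, where it agrees with $u$.
\end{proof}

\subsection{Basic System}

Throughout this subsection, provability refers to the basic system. We assume that the signature is cohesive, or that it is full and the network has no three pairwise disjoint edges.

\begin{lemma}\label{amalgam}
Let $C$ be a region, $\ov C\subseteq U$, and $X\equiv_{U\setminus C}Y$. Then there is a maximal consistent set $Z$ such that $Z\equiv_{E\setminus C}X$ and $Z\equiv_U Y$.
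\end{lemma}
\begin{proof}
First suppose that $G=U\setminus C$ is an observer, as it always is in a full signature. It suffices to show that $(X\cap\Phi(E\setminus C))\cup(Y\cap\Phi(U))$ is consistent. If it is not, then $\vdash\phi\to\neg\psi$ for some $\phi\in X\cap\Phi(E\setminus C)$ and $\psi\in Y\cap\Phi(U)$. Hence $\vdash\Box_G(\phi\to\neg\psi)$. Set $G\subseteq E\setminus C$ is a gateway between $E\setminus C$ and $U$, so Gateway axiom gives $\Box_G\neg\psi\in X$. Then $\Box_G\neg\psi\in Y$, which contradicts $\psi\in Y$.

In a cohesive signature, take the set $Z$ just obtained for $\ov C$ in place of $U$. By~(\ref{sides}), each observer $A\subseteq U$ lies in $\ov C$ or in $U\setminus C$. In the first case $Z\equiv_A Y$, and in the second $Z\equiv_A X\equiv_A Y$. Now apply~(\ref{pieces}).
\end{proof}

\begin{lemma}\label{extend}
Consider a coherent labelling of a generated table $T$, a row $q$, a region $C$, and a maximal consistent set $Y\equiv_{E\setminus C}X_q$. The labelling extends to a coherent labelling of $T[q,C]$ with $X_{q^*}=Y$.
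\end{lemma}
\begin{proof}
It is enough to label the new rows coherently among themselves so that
\begin{equation}\label{outside}
X_{s^*}\equiv_{E\setminus C}X_s\quad\mbox{for all }s\in S.
\end{equation}
Indeed, if $s^*=_A t$ for an old row $t$, then $A\subseteq E\setminus C$ and $s=_A t$. Thus $X_{s^*}\equiv_A X_s\equiv_A X_t$. In both cases below, start with $X_{q^*}=Y$.

\noindent{\em Case I:} the signature is cohesive. For each $s\in S\setminus\{q\}$ we have $X_s\equiv_{\partial C}X_q\equiv_{\partial C}Y$. Lemma~\ref{amalgam} gives a set $X_{s^*}$ satisfying~(\ref{outside}) and $X_{s^*}\equiv_{\ov C}Y$. Let $s^*=_A u^*$ for an observer $A$. If $A\subseteq\ov C$, then $X_{s^*}\equiv_A Y\equiv_A X_{u^*}$. Otherwise $A\subseteq E\setminus C$ by~(\ref{sides}), and $X_{s^*}\equiv_A X_s\equiv_A X_u\equiv_A X_{u^*}$.

\noindent{\em Case II:} the signature is full and no three edges are pairwise disjoint. Every edge of $D=E\setminus\ov C$ is disjoint from every edge of $C$. So the edges of $D$ are pairwise adjacent, and $S$ has a join tree by Lemma~\ref{tree}. Root it at $q$ and proceed from parents to children.

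Let $s$ be a child of $u$, and let $U\supseteq\ov C$ be the set of all edges on which they agree. Then $X_s\equiv_{U\setminus C}X_u\equiv_{U\setminus C}X_{u^*}$. Lemma~\ref{amalgam} gives a set $X_{s^*}$ satisfying~(\ref{outside}) and $X_{s^*}\equiv_U X_{u^*}$. Finally, if $s^*=_A t^*$, then all nodes between $s$ and $t$ agree on $A$. The labels of the copies of consecutive nodes are thus related by $\equiv_A$, and so $X_{s^*}\equiv_A X_{t^*}$.
\end{proof}

\begin{theorem}[completeness of the basic system]\label{basic}
Let the signature be cohesive, or let it be full with no three pairwise disjoint edges. Then every set of formulas consistent in the basic system is satisfied by a run of a protocol. In particular, the basic system proves every valid formula.
\end{theorem}
\begin{proof}
Label row $\mathbf 0$ by a maximal consistent extension of the given set.

Suppose that a generated table has been labelled coherently and $\Diamond_A\psi\in X_r$. We show how to add a witness for this formula. By Lemma~\ref{swap}, set $(X_r\cap\Phi(A))\cup\{\psi\}$ is consistent. Let $Y$ be a maximal consistent extension of it. Let $C_1,\dots,C_k$ be the components of $E\setminus A$, and let $U_i=A\cup C_1\cup\dots\cup C_i$. Starting from $r_0=r$, we construct rows $r_i=_A r$ with $X_{r_i}\equiv_{U_i}Y$. Given $r_{i-1}$, Lemma~\ref{amalgam} provides a set $Z$ such that $Z\equiv_{E\setminus C_i}X_{r_{i-1}}$ and $Z\equiv_{U_i}Y$. Make the copy step at $(r_{i-1},C_i)$, and use Lemma~\ref{extend} to give $r_i=r_{i-1}^*$ the label $Z$. Since $U_k=E$, row $r_k$ has label $Y$, which contains $\psi$.

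List all pairs $(r,\Diamond_A\psi)$ with $r\in\mathbb N^E$ so that each appears infinitely often. Go through the list, adding a witness whenever $r$ is a row of the current table and $\Diamond_A\psi\in X_r$. The union of the resulting tables is closed by Lemma~\ref{closed}, and its labelling is coherent and saturated. Lemma~\ref{truth} finishes the proof.
\end{proof}

\begin{corollary}
The basic system is complete when the observers are
\begin{enumerate}
\item the singletons (Naumov and Tao~\cite{nt}), or
\item the nonempty subsets of the sets $Inc(v)$, or
\item the nonempty sets of fewer than $k$ edges of a $k$-edge-connected network, where $k\ge 2$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first two cases, any two edges of an observer are equal or adjacent. In the third, removing an observer leaves the network connected, so all edges are linked.
\end{proof}

\subsection{Extended System}

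Now let the signature be full and the network arbitrary, and let provability refer to the extended system. Join trees are no longer available, so we do not choose a whole label at once. Instead, we attach one formula to each value and strengthen these formulas gradually. Each generated table is considered together with the sequence of steps that produced it.

\begin{definition}\label{description}
A description $\lambda$ of a generated table assigns a formula $\lambda(e,x)\in\Phi(\{e\})$ to each edge $e$ and each number $x$ that occurs on $e$. Writing $\lambda_U(s)$ for $\bigwedge_{e\in U}\lambda(e,s_e)$, we require that
\begin{enumerate}
\item $\lambda_E(\mathbf 0)$ is consistent,
\item $\vdash\lambda_{\partial C}(q)\to\Diamond_{\partial C}\lambda_C(q^*)$ for each copy step $(q,C)$ made.
\end{enumerate}
A description $\mu$, of the same table or of a later one, refines $\lambda$ if $\vdash\mu(e,x)\to\lambda(e,x)$ whenever $\lambda(e,x)$ is defined.
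\end{definition}

Strengthening the formulas on one row may force us to strengthen those on earlier rows. The next lemma shows that one consistent formula $\theta$ accounts for all such consequences.

\begin{lemma}\label{key}
For each description $\lambda$ and each row $t$ there is a consistent formula $\theta$ such that $\vdash\theta\to\lambda_E(t)$ and the following holds. If $\rho$ is a rectangle and $\rho_E\wedge\theta$ is consistent, then $\lambda$ has a refinement $\mu$ on the same table with $\vdash\mu(e,t_e)\to\rho_e$ for all $e\in E$.
\end{lemma}
\begin{proof}
Use induction on the number of copy steps. For table $\{\mathbf 0\}$, take $\theta=\lambda_E(\mathbf 0)$ and $\mu(e,0)=\lambda(e,0)\wedge\rho_e$. Now consider $T[q,C]$. The restriction of $\lambda$ to $T$ is a description, to which we apply the induction hypothesis.

\noindent{\em Case I:} $t$ is old. Keep the formula $\theta$ given for $t$ in $T$. Extend each refinement on $T$ by $\mu(e,n)=\lambda(e,n)$ for $e\in C$. Condition 2 of Definition~\ref{description} still holds for the last step, because only its premise has been strengthened.

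\noindent{\em Case II:} $t=s^*$. Let $\theta_0$ be the formula given for $s$ in $T$. Put
$$
B=E\setminus C,\qquad\gamma=\lambda_C(q^*),\qquad\theta=\Diamond_B\theta_0\wedge\gamma.
$$
Since $\vdash\theta_0\to\lambda_B(s)$, Lemma~\ref{swap} applied to $\neg\lambda_B(s)$ gives $\vdash\Diamond_B\theta_0\to\lambda_B(s)$. Thus $\vdash\theta\to\lambda_E(t)$. Since $s=_{\partial C}q$, condition 2 gives $\vdash\theta_0\to\Diamond_{\partial C}\gamma$. By~(\ref{dual}),
$$
\vdash\Diamond_B\theta_0\wedge\Diamond_{\partial C}\gamma\to\Diamond_B\theta.
$$
Hence $\vdash\theta_0\to\Diamond_B\theta$. As $\theta_0$ is consistent, so is $\theta$.

Suppose that $\rho_E\wedge\theta$ is consistent, and let $\eta=\Diamond_{\partial C}(\gamma\wedge\rho_C)$. Then $\eta\wedge\rho_B\wedge\Diamond_B\theta_0$ is consistent. Because $\eta\wedge\rho_B\in\Phi(B)$, Lemma~\ref{swap} shows that $\eta\wedge\rho_B\wedge\theta_0$ is consistent. By Lemma~\ref{density}, there is a rectangle $\sigma$, equal to $\top$ outside $\partial C$, such that $\vdash\sigma_{\partial C}\to\eta$ and $\sigma_{\partial C}\wedge\rho_B\wedge\theta_0$ is consistent.

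Apply the property of $\theta_0$ to the rectangle that is $\sigma_e\wedge\rho_e$ on $B$ and $\top$ on $C$. This gives a refinement $\mu$ on $T$ with $\vdash\mu(e,s_e)\to\sigma_e\wedge\rho_e$ for all $e\in B$. For $e\in C$, put $\mu(e,n)=\lambda(e,n)\wedge\rho_e$. Formula $\mu_{\partial C}(q)$ equals $\mu_{\partial C}(s)$, so it implies $\sigma_{\partial C}$ and hence $\eta$. This is condition 2 for the last step. Therefore $\mu$ is the required description.
\end{proof}

In particular, $\lambda_E(t)$ is consistent for every description $\lambda$ and every row $t$.

\begin{lemma}\label{decide}
For each description $\lambda$, row $t$, nonempty $U\subseteq E$, and $\phi\in\Phi(U)$, there is a refinement $\mu$ such that $\vdash\mu_U(t)\to\phi$ or $\vdash\mu_U(t)\to\neg\phi$.
\end{lemma}
\begin{proof}
Take $\theta$ from Lemma~\ref{key}. One of $\phi$ and $\neg\phi$ is consistent with $\theta$. Apply Lemma~\ref{density} to that formula with $\zeta=\theta$, and then Lemma~\ref{key} to the resulting rectangle.
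\end{proof}

\begin{lemma}\label{witness}
Suppose that $\vdash\lambda_E(t)\to\Diamond_A\psi$. Then finitely many copy steps produce a table with a row $t'=_A t$ and a description $\mu$ refining $\lambda$ such that $\vdash\mu_E(t')\to\psi$.
\end{lemma}
\begin{proof}
Take $\theta$ from Lemma~\ref{key}. It implies $\Diamond_A\theta\wedge\Diamond_A\psi$, so $\Diamond_A\theta\wedge\psi$ is consistent by Lemma~\ref{swap}. Lemma~\ref{density}, with $U=E$ and $\zeta=\top$, gives a rectangle $\rho$ such that $\rho_E$ is consistent and implies $\Diamond_A\theta\wedge\psi$.

Let $C_1,\dots,C_k$ be the components of $E\setminus A$, and let $\eta_i=\Diamond_{\partial C_i}\rho_{C_i}$. Formula $\rho_A\wedge\eta_1\wedge\dots\wedge\eta_k$ belongs to $\Phi(A)$ and follows from $\rho_E$. It is therefore consistent with $\Diamond_A\theta$ and, by Lemma~\ref{swap}, with $\theta$. Use Lemma~\ref{density} to replace each $\eta_i$ in turn by a rectangle on $\partial C_i$, keeping the conjunction consistent with $\theta$. Collecting the conjuncts edge by edge gives a rectangle $\sigma$ such that $\sigma_E\wedge\theta$ is consistent, $\vdash\sigma_A\to\rho_A$, and $\vdash\sigma_{\partial C_i}\to\eta_i$ for each $i$. By Lemma~\ref{key}, there is a refinement $\mu$ with
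\begin{equation}\label{ready}
\vdash\mu_A(t)\to\rho_A\qquad\mbox{and}\qquad\vdash\mu_{\partial C_i}(t)\to\Diamond_{\partial C_i}\rho_{C_i}\quad(1\le i\le k).
\end{equation}

Let $t_0=t$. For $i=1,\dots,k$, make the copy step at $(t_{i-1},C_i)$, put $t_i=t_{i-1}^*$, and let $\mu$ assign $\rho_e$ to the new value of each $e\in C_i$. All rows $t_i$ agree with $t$ on $A$, so~(\ref{ready}) gives condition 2 of Definition~\ref{description} for these steps. Finally, $\mu_E(t_k)$ implies $\rho_E$ and hence $\psi$.
\end{proof}

\begin{theorem}[completeness]\label{main}
For every full signature, a formula is provable in the extended system if and only if it is valid.
\end{theorem}
\begin{proof}
Soundness was shown in Section~\ref{soundness}. Suppose that $\nvdash\phi_0$. By Lemma~\ref{density}, table $\{\mathbf 0\}$ has a description $\lambda$ with $\vdash\lambda_E(\mathbf 0)\to\neg\phi_0$.

List all triples $(t,U,\phi)$, where $t\in\mathbb N^E$, $\varnothing\ne U\subseteq E$, and $\phi\in\Phi(U)$, so that each appears infinitely often. Process them in order, skipping a triple if $t$ is not a row of the current table. First apply Lemma~\ref{decide}. If the outcome is $\vdash\mu_U(t)\to\phi$ and $\phi$ has the form $\Diamond_A\psi$, then also apply Lemma~\ref{witness}.

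The union $T$ of the tables is closed by Lemma~\ref{closed}. For $t\in T$, let $X_t$ consist of the formulas implied by $\mu_E(t)$ for the description $\mu$ of some stage. Formulas $\mu_E(t)$ are consistent and become stronger from stage to stage, so $X_t$ is consistent. The triples with $U=E$ make it maximal. If $s=_U t$, then $\mu_U(s)$ and $\mu_U(t)$ are the same formula, which eventually decides each member of $\Phi(U)$. So the labelling is coherent. It is saturated because of the applications of Lemma~\ref{witness}. Since $\neg\phi_0\in X_{\mathbf 0}$, Lemma~\ref{truth} shows that $\phi_0$ is not valid.
\end{proof}

\section{Three Disjoint Channels}\label{three}

In this section the signature is full, and $a,b,c$ are pairwise disjoint edges. We construct a finite Kripke model that refutes a valid formula, although no short axiom scheme can tell it from a protocol.

A {\em cube} is a product $\Omega=\Omega_a\times\Omega_b\times\Omega_c$ of nonempty sets. Letters $x,y,z$ range over the three factors. A {\em pair} is one of the sets $\{a,b\}$, $\{a,c\}$, $\{b,c\}$, abbreviated $ab$, $ac$, $bc$. Let $R=E\setminus\{a,b,c\}$. No local condition involves more than one of $a,b,c$. Hence, under any protocol, the runs that agree with a given run on $R$ form a cube.

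\subsection{Coloured Triangles}

Let $q$ be a prime, let $\Pi=\mathbb F_q^2$, and let $\Delta$ consist of the zero subspace $0$ and the $q+1$ one-dimensional subspaces of $\Pi$. For $x,y\in\Pi$, let $d(x,y)\in\Delta$ be the span of $x-y$. For a nonempty finite set $J$ of colours, disjoint from $\Delta$, let $F(J)$ be the union of two {\em parts}:
\begin{align*}
F_0&=\{(d(x,y),d(x,z),d(y,z))\;|\;x,y,z\in\Pi\},\\
F_J&=\{(\ell,j,k)\in\Delta\times J\times J\;|\;\ell\ne0\mbox{ or }j=k\}.
\end{align*}
We write its members as $w=(w_{ab},w_{ac},w_{bc})$. Any two members of $\Delta$ occur as the last two entries of a triple in $F_0$. In such a triple each entry is contained in the sum of the other two. In particular, if one entry is $0$, then the other two are equal.

For $I\subseteq\{a,b,c\}$, let $w\approx_I w'$ mean that $w_Q=w'_Q$ for each pair $Q\subseteq I$ and, in case $c\in I$, that $w$ and $w'$ are in the same part. These equivalence relations become finer as $I$ grows. For a pair $Q$, statement $w\approx_Q w'$ just says that $w_Q=w'_Q$.

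A {\em realization} of $F(J)$ is a map $h$ from a cube to $F(J)$ that, for each pair $Q$, maps every class of $=_Q$ onto a class of $\approx_Q$.

\begin{lemma}\label{no realization}
If $|J|=q+1$, then $F(J)$ has no realization.
\end{lemma}
\begin{proof}
Suppose that $h$ is a realization. Entry $h(x,y,z)_Q$ depends only on the coordinates in $Q$, so we write $h(x,y,z)=([x,y],[x,z],[y,z])$. Given two coordinates, we can choose the third so as to obtain any triple of $F(J)$ with the entry that they determine.

Fix $j\in J$ and distinct nonzero $\ell,\ell'\in\Delta$. Every first entry can be completed by $(j,j)$, so there are $x_0,z_0$ with $[x_0,z_0]=j$. For each $k\in J$, choose $y_k$ with $h(x_0,y_k,z_0)=(\ell,j,k)$. Choose $z_1$ with $h(x_0,y_j,z_1)=(\ell,0,\ell)$. Then $[y_k,z_1]=\ell$ for all $k$. Keeping $y_j$ and $z_1$, choose $x_1$ with $[x_1,z_1]=\ell'$. For each $k$ we have $\ell'\subseteq[x_1,y_k]+\ell$, so $[x_1,y_k]$ is one of the $q$ members of $\Delta\setminus\{0,\ell\}$. Hence there are $k\ne k'$ such that $[x_1,y_k]$ and $[x_1,y_{k'}]$ are the same subspace $m$, and $\ell\cap m=0$.

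Choose $z_2$ with $h(x_0,y_k,z_2)=(\ell,\ell,0)$. Then $[x_1,z_2]=m$. The triples at $(x_0,y_{k'},z_2)$ and $(x_1,y_{k'},z_2)$ show that $[y_{k'},z_2]\subseteq\ell\cap m=0$. Choose $x_2$ with $h(x_2,y_k,z_2)=(0,0,0)$. Then $[x_2,y_{k'}]=0$ as well. By the definition of $F_J$,
$$k=[y_k,z_0]=[x_2,z_0]=[y_{k'},z_0]=k',$$
which is a contradiction.
\end{proof}

This obstruction disappears if only boundedly many kinds of triples can be distinguished.

\begin{lemma}\label{approximate}
For each $N$, the following holds for all sufficiently large primes $q$ and all $J$. If $\tau$ is a function on $F(J)$ with at most $N$ values, then there is a map $h$ from a finite cube to $F(J)$ such that, for all points $t$ and all $I\subseteq\{a,b,c\}$,
\begin{equation}\label{types}
\{\tau(h(t'))\;|\;t'=_I t\}=\{\tau(w)\;|\;w\approx_I h(t)\}.
\end{equation}
\end{lemma}
\begin{proof}
Call $j,j'\in J$ alike if $\{\tau(w)\;|\;w_Q=j\}=\{\tau(w)\;|\;w_Q=j'\}$ for both $Q=ac$ and $Q=bc$. Let $K$ be the set of classes of alike colours, so that $|K|\le4^N$. Replacing colours by their classes is a surjection $w\mapsto\bar w$ from $F(J)$ onto $F(K)$. For $|I|\le2$,
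\begin{equation}\label{merge}
\{\tau(w')\;|\;w'\approx_I w\}=\{\tau(w')\;|\;\bar w'\approx_I\bar w\}.
\end{equation}
If $I$ is $ac$ or $bc$ and $w\in F_J$, this follows from the definition of alike colours. In all other cases the two conditions on $w'$ coincide.

Colour the points of $\Pi$ by members of $K$ independently and uniformly. The probability that some colour appears at most three times on some affine line is at most $4^N(q^2+q)q^3(1-4^{-N})^{q-3}$. For large $q$ this is less than 1. So some colouring $z^\circ$ uses each colour at least four times on each line. Let $\Gamma$ be the set of colourings that use each colour at least twice on each line. Define $g$ on the cube $\Pi\times\Pi\times(\Pi\cup\Gamma)$ by
$$
g(x,y,z)=\begin{cases}(d(x,y),d(x,z),d(y,z)),&\mbox{if $z\in\Pi$},\\(d(x,y),z(x),z(y)),&\mbox{if $z\in\Gamma$}.\end{cases}
$$

\begin{claim}
For $|I|\le2$, function $g$ maps each class of $=_I$ onto a class of $\approx_I$ in $F(K)$.
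\end{claim}
\begin{proof}
Clearly $t=_I t'$ implies $g(t)\approx_I g(t')$. To prove surjectivity, first let $I$ be a pair and $w\approx_I g(x,y,z)$. If $w\in F_0$, take three points of $\Pi$ that produce $w$. A map $u\mapsto\alpha u+\beta$, where $\alpha\ne0$, moves the two indexed by $I$ to the given ones, and it preserves $d$. If $w\in F_K$ and $I=ab$, recolour $z^\circ$ at $x$ and $y$ as $w$ prescribes. The result is in $\Gamma$. If $w\in F_K$ and $I=ac$, replace $y$ by $x$ when $w_{ab}=0$, and otherwise by a point of colour $w_{bc}$, other than $x$, on the line $x+w_{ab}$. Case $I=bc$ is symmetric.

For $|I|\le1$, it now suffices to show that $\approx_I$ is generated by the relations $\approx_Q$ for pairs $Q\supseteq I$. Fix $\kappa\in K$. Every $w$ is related by $\approx_{ab}$ to $(w_{ab},\kappa,\kappa)$, which is related to $(0,\kappa,\kappa)$ by both $\approx_{ac}$ and $\approx_{bc}$. This settles $\varnothing$, $\{a\}$, and $\{b\}$. If $w\approx_{\{c\}}w'$, then their common part contains a triple $w''$ ending in $(w_{ac},w'_{bc})$. Thus $w\approx_{ac}w''\approx_{bc}w'$.
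\end{proof}

Let $m=|F(J)|$. List the preimages of each $u\in F(K)$, with repetitions, as $u[i]$ for $i\in\mathbb Z_m$. Multiply each factor of the cube by $\mathbb Z_m$, and put
$$h((x,i_1),(y,i_2),(z,i_3))=g(x,y,z)[i_1+i_2+i_3].$$
If $|I|\le2$, then at least one of the three indices can vary freely within a class of $=_I$. By the claim, $h$ maps the class of $t$ onto $\{w\;|\;\bar w\approx_I\ov{h(t)}\}$. So~(\ref{types}) follows from~(\ref{merge}). For $|I|=3$, both sides of~(\ref{types}) are $\{\tau(h(t))\}$.
\end{proof}

\subsection{Probe Protocol}

Propositions speak about single channels, while the entries of a triple concern two. We bridge this gap by letting the channels between them optionally carry both values.

For each pair $Q$, fix a shortest path between its two edges, and let $C_Q$ be the set of inner edges of that path. This set is connected and disjoint from $Q$, and $Q\subseteq\partial C_Q$. Choose $g_Q\in C_Q$ adjacent to an edge of $Q$. Then $g_Q\in R$. For a cube $\Omega$, define protocol $\mathcal P^\Omega$ as follows, leaving the valuation open.

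\paragraph{Values.} Each edge $e\in\{a,b,c\}$ carries an element of $\Omega_e$. In addition, for each pair $Q$, each edge of $C_Q$ carries a {\em $Q$-probe}, which is either blank or an element of $\prod_{e\in Q}\Omega_e$. An edge that carries nothing has a single value.

\paragraph{Local Conditions.} At each vertex $v$, all $Q$-probes on $Inc(v)$ are equal. If they are not blank, then they agree with the element of $\Omega_e$ carried by any edge $e\in Q\cap Inc(v)$.

\medskip
A run is thus the same thing as a point $t\in\Omega$ together with a {\em mode} $M$, the set of pairs whose probes are not blank. There are eight modes. Say that observer $A$ {\em sees} pair $Q$ if $A\cap C_Q\ne\varnothing$. Let $I(A,M)$ be the union of $A\cap\{a,b,c\}$ and all pairs in $M$ that $A$ sees. Then $(t,M)=_A(t',M')$ if and only if $M$ and $M'$ contain the same pairs seen by $A$, and $t=_{I(A,M)}t'$.

We imitate this protocol by a Kripke model $\mathcal K_q$. Fix $J$ with $|J|=q+1$. The worlds are all $(w,M)$, where $w\in F(J)$ and $M$ is a mode. Modality $\Box_A$ is interpreted by the following equivalence: $(w,M)\sim_A(w',M')$ if $M$ and $M'$ contain the same pairs seen by $A$, and $w\approx_{I(A,M)}w'$. Choose distinct propositions $p_{Q,u}\in P_{g_Q}$ for all pairs $Q$ and all $u\in\Delta\cup J$. Make $p_{Q,u}$ true at $(w,M)$ if $Q\in M$ and $w_Q=u$. All other propositions are false.

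Relation $\sim_A$ becomes finer as $A$ grows, and $p_{Q,u}$ is invariant under $\sim_{\{g_Q\}}$. Hence each formula of $\Phi(U)$ is invariant under $\sim_U$.

\begin{lemma}\label{refutes}
Some valid formula is false at a world of $\mathcal K_q$.
\end{lemma}
\begin{proof}
For $w\in F(J)$, let $\gamma_w$ be the conjunction, over all pairs $Q$, of $\Diamond_Qp_{Q,w_Q}$ and of all $\neg\Diamond_Qp_{Q,u}$ with $u\ne w_Q$. With $w$ and $w'$ ranging over $F(J)$, put
$$
\chi=\Box_R\Bigl(\Bigl(\bigvee_w\gamma_w\Bigr)\wedge\bigwedge_Q\;\bigwedge_{w_Q=w'_Q}(\gamma_w\to\Diamond_{R\cup Q}\gamma_{w'})\Bigr).
$$
Suppose that a run $r$ of some protocol satisfies $\chi$. Each point $t$ of the cube of runs agreeing with $r$ on $R$ satisfies $\gamma_w$ for exactly one $w=h(t)$. By Lemma~\ref{invariance}, entry $h(t)_Q$ depends only on the values of $t$ on $Q$. The implications in $\chi$ then make $h$ a realization, contrary to Lemma~\ref{no realization}. So $\neg\chi$ is valid.

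In $\mathcal K_q$, formula $\Diamond_Qp_{Q,u}$ holds at $(w,M)$ if and only if $w_Q=u$. Indeed, $\sim_Q$ preserves $w_Q$, and $(w,M)\sim_Q(w,M\cup\{Q\})$ because observer $Q$ does not see pair $Q$. So $\gamma_w$ holds exactly at the worlds with first component $w$. Observer $R$ sees all pairs, so $\sim_R$ preserves the empty mode. Also $I(R\cup Q,\varnothing)=Q$. Therefore $\chi$ holds at every world $(w,\varnothing)$.
\end{proof}

\subsection{Limits of Axiomatization}

A {\em scheme} is an expression built from variables by $\bot$, $\to$, and the modalities. Each variable has a nonempty {\em sort} $U\subseteq E$. An {\em instance} replaces each variable of sort $U$ by a formula of $\Phi(U)$. A scheme is {\em sound} if all its instances are valid. For a fixed network, Truth, Distributivity, and Gateway axioms amount to finitely many sound schemes.

\begin{theorem}\label{nfa}
Consider a full signature with three pairwise disjoint edges. For every finite set of sound schemes, some valid formula cannot be derived from their instances and propositional tautologies by Modus Ponens and Necessitation.
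\end{theorem}
\begin{proof}
Suppose that each scheme has at most $n$ subexpressions. Choose $q$ by Lemma~\ref{approximate} for $N=2^{8n}$. Tautologies are true at all worlds of $\mathcal K_q$, and both rules preserve this property. By Lemma~\ref{refutes}, it is enough to prove the same property for every instance of each given scheme $\alpha$.

Fix an instance, and let $\beta'$ be the formula that corresponds in it to subexpression $\beta$ of $\alpha$. Let $\tau(w)$ be the set of all $(\beta,M)$ such that $\beta'$ is true at $(w,M)$. This function has at most $N$ values. Take a finite cube $\Omega$ and a map $h$ from Lemma~\ref{approximate}. By~(\ref{types}), for each run $(t,M)$ of $\mathcal P^\Omega$ and each observer $A$,
\begin{multline}\label{transfer}
\{(\tau(h(t')),M')\;|\;(t',M')=_A(t,M)\}\\
=\{(\tau(w),M')\;|\;(w,M')\sim_A(h(t),M)\}.
\end{multline}

Protocol $\mathcal P^\Omega$ has finitely many values. Choose its valuation so that each value of each edge is named by a proposition. Let $\xi$ be a variable of $\alpha$ of sort $U$. Formula $\xi'$ is invariant under $\sim_U$. So, by~(\ref{transfer}), the set of runs $(t,M)$ with $(\xi,M)\in\tau(h(t))$ is a union of classes of $=_U$. It is therefore defined by a formula $\xi''\in\Phi(U)$, a disjunction of conjunctions of names.

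Substituting $\xi''$ for each $\xi$ turns each subexpression $\beta$ into a formula $\beta''$. By induction on $\beta$, using~(\ref{transfer}) for the modalities,
$$(t,M)\Vdash\beta''\quad\mbox{if and only if}\quad(\beta,M)\in\tau(h(t)).$$
Since $\alpha$ is sound, $\alpha''$ is valid. Thus $(\alpha,M)\in\tau(h(t))$ for all $t$ and $M$. By~(\ref{types}) with $I=\varnothing$, every value of $\tau$ has the form $\tau(h(t))$. Hence $\alpha'$ is true at all worlds.
\end{proof}

Theorems~\ref{basic} and~\ref{nfa} together determine when Naming rule is needed.

\begin{corollary}\label{dichotomy}
For a full signature, the following are equivalent:
\begin{enumerate}
\item the basic system is complete,
\item some finite set of sound schemes is complete, given tautologies, Modus Ponens, and Necessitation,
\item the network has no three pairwise disjoint edges.
\end{enumerate}
\end{corollary}

For example, these conditions hold for a chain of four channels and for every loop-free network with at most five agents. They fail for a chain of five channels.

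\begin{theorem}\label{undecidable}
For a full signature with three pairwise disjoint edges, validity is undecidable.
\end{theorem}
\begin{proof}
Consider first-order sentences whose only variables $x,y,z$ range over the factors of a cube, and whose predicates each relate two different factors. Translate a predicate on pair $Q$ as $\Diamond_Qp$, with its own proposition $p\in P_{g_Q}$. Translate $\exists x$, $\exists y$, and $\exists z$ as $\Diamond_{E\setminus\{a\}}$, $\Diamond_{E\setminus\{b\}}$, and $\Diamond_{E\setminus\{c\}}$. If a run satisfies the translation, then the runs agreeing with it on $R$ form a model of the sentence. Conversely, given a model on $\Omega$, make $p$ true in $\mathcal P^\Omega$ when the $Q$-probe on $g_Q$ belongs to the corresponding relation. Then the runs with the empty mode satisfy the translation.

By Berger's theorem~\cite{berger}, it is undecidable whether a finite set of tiles, with horizontal and vertical matching relations $H_1$ and $H_2$, can tile $\mathbb N^2$. Given such a set, write a sentence saying that each of $(x,y)$, $(x,z)$, $(y,z)$ carries exactly one tile, denoted $[x,y]$, $[x,z]$, $[y,z]$. Add $\forall x\exists z\,B_1(x,z)$, $\forall z\exists x\,S_1(x,z)$, $\forall y\exists z\,B_2(y,z)$, $\forall z\exists y\,S_2(y,z)$, and the universal closures of
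\begin{align*}
B_1(x,z)&\to[x,y]=[y,z], & S_1(x,z)&\to H_1([y,z],[x,y]),\\
B_2(y,z)&\to[x,y]=[x,z], & S_2(y,z)&\to H_2([x,z],[x,y]).
\end{align*}
A tiling $f$ gives a model on $\mathbb N^3$. In it $B_i$ is equality, $S_i(u,z)$ means $u=z+1$, and the three tiles are $f(x,y)$, $f(x,z)$, $f(z,y)$. Conversely, in any model we can choose $x_0,x_1,\dots$ so that, for each $i$, some $z$ satisfies $B_1(x_i,z)$ and $S_1(x_{i+1},z)$. Choose $y_0,y_1,\dots$ likewise. Then $f(i,j)=[x_i,y_j]$ is a tiling.
\end{proof}

\section{Conclusion}\label{conclusion}

On every network, Gateway axiom is the only principle of distributed knowledge that has to mention the topology. What it lacks in the presence of three disjoint channels is supplied by Naming rule, which is the same for all networks and cannot be traded for finitely many axiom schemes.

We have not determined which networks without three disjoint channels have a decidable logic. Also, cohesiveness is sufficient for the completeness of the basic system but, by Corollary~\ref{dichotomy}, not necessary. An exact criterion for arbitrary families of observers remains to be found.

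\end{document}
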